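\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\begin{document}
\title{Edge-Exchanges Between $k$-Connected Realizations\\ of a Degree Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Any two simple graphs with the same vertex degrees can be transformed into each other by a sequence of edge-exchanges, also called switches. In 1981 and 1982, Taylor showed that if both graphs are connected, or both are $2$-connected, then the intermediate graphs can be chosen to have the same property. We prove this for $k$-connected graphs and for $k$-edge-connected graphs, for every $k$ and every degree sequence. As applications, the switch chain restricted to either class converges to the uniform distribution, and the chromatic, independence, and matching numbers take an interval of values on each class.
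\end{abstract}

\section{Introduction}
All graphs in this paper are finite, simple, and labeled. We write $\deg_G(x)$, $N_G(x)$, and $N_G[x]$ for the degree, the neighborhood, and the closed neighborhood of a vertex $x$, and $\delta(G)$ for the minimum degree. A graph is $k$-connected if it has more than $k$ vertices and stays connected whenever fewer than $k$ of them are deleted.

Given $\pi=(d_1,\ldots,d_n)$, a graph on $V=\{v_1,\ldots,v_n\}$ in which each $v_i$ has degree $d_i$ is a realization of $\pi$. If $a,b,c,d$ are distinct vertices, $ab$ and $cd$ are edges, and $ac$ and $bd$ are not, then replacing the first two pairs by the last two is an \emph{edge-exchange}. It turns one realization into another. A set of realizations is \emph{exchange-connected} if any two of its members are joined by a sequence of edge-exchanges that never leaves the set.

The set of all realizations of $\pi$ is exchange-connected, by the work of Havel \cite{Havel} and Hakimi \cite{Hakimi}. It is an old problem to decide which graph properties can be maintained along the way; see the survey of Punnim \cite{Punnim}. The main results for connectivity are due to Taylor.

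\begin{theorem}[\cite{Taylor81,Taylor82}]\label{thm:taylor}
For $k\in\{1,2\}$ and every $\pi$, the set of $k$-connected realizations of $\pi$ is exchange-connected.
\end{theorem}

Later work treats the number of exchanges needed between connected graphs \cite{BM,Fernandes}, multigraphs in which a nested family of sets must stay connected \cite{BM}, some classes of cubic graphs \cite{CP}, and forests and pseudoforests \cite{JPS,SPJ}. The sequences that have a $k$-edge-connected or a $k$-connected realization were characterized for all $k$ by Edmonds \cite{Edmonds} and by Wang and Kleitman \cite{WK}, respectively. To our knowledge, however, the question of whether Theorem~\ref{thm:taylor} extends to $k\geq 3$ has remained open, and so has its analogue for edge-connectivity. We settle both.

\begin{theorem}\label{thm:vertex}
For every $k\geq 1$ and every $\pi$, the set of $k$-connected realizations of $\pi$ is exchange-connected.
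\end{theorem}

\begin{theorem}\label{thm:edge}
For every $k\geq 1$ and every $\pi$, the set of $k$-edge-connected realizations of $\pi$ is exchange-connected.
\end{theorem}

Neither theorem is a special case of the other. Of Theorem~\ref{thm:taylor}, our proofs use only the case $k=1$.

Our starting point is the method that Shook \cite{Shook}, following Edmonds, used to make a realization maximally edge-connected while keeping a prescribed subgraph. One takes two disjoint inclusion-minimal sets with small boundary and exchanges an edge inside the first with an edge inside the second. Minimality makes it expensive for any cut to split both sets, so the exchange repairs one small cut without creating another.

We combine this with an induction in the manner of Havel and Hakimi. After moving a vertex of minimum degree into a standard position, we remove it. The smaller graph may be less connected than the induction requires, and we repair it by exchanges between minimal sets, chosen so that the original graph never loses its connectivity. Lemma~\ref{lem:repair} is the form of Shook's argument that we need for edge cuts, and Lemma~\ref{lem:ends} is a counterpart for vertex cuts. Dense sequences require a different reduction, which leads to a coloring problem.

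\subsection{Sampling and Interpolation}
The switch chain samples realizations by performing random edge-exchanges. A recent preprint \cite{OpenAI} shows that it mixes in polynomial time for every degree sequence. To sample $k$-connected realizations, it is natural to reject every exchange that destroys $k$-connectivity. Precisely, at each step the \emph{restricted chain} does nothing with probability $1/2$. Otherwise it picks distinct $a,b,c,d$ uniformly at random and exchanges $ab,cd$ with $ac,bd$ if this is possible and the result is in the class. Our theorems show that this procedure is correct, although they say nothing about its speed.

\begin{corollary}
Let $\mathcal S$ be the set of $k$-connected, or of $k$-edge-connected, realizations of $\pi$. From any starting graph in $\mathcal S$, the restricted chain converges to the uniform distribution on $\mathcal S$.
\end{corollary}
\begin{proof}
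The chain is symmetric and aperiodic, and it is irreducible by Theorems~\ref{thm:vertex} and~\ref{thm:edge}.
\end{proof}

Interpolation theorems for all realizations, and for some special classes, appear in \cite{JPS,Punnim}. The same argument now applies at every level of connectivity.

\begin{corollary}
On a nonempty set $\mathcal S$ as above, each of the chromatic number, the independence number, and the matching number takes every integer value between its minimum and its maximum.
\end{corollary}
\begin{proof}
Exchange $ab,cd$ with $ac,bd$. A proper coloring can be repaired by giving $a$ and $b$ one new color. An independent set contains at most one of the new edges. A matching either loses at most one edge, or contains both old edges and can use the new ones instead. Since exchanges are reversible, each parameter changes by at most one. Now use that $\mathcal S$ is exchange-connected.
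\end{proof}

\section{Proofs}
For $X\subseteq V(G)$, let $N_G(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $e_G(X)$ be the number of edges with exactly one end in $X$. A \emph{separation} is a partition $(X,T,Y)$ of $V(G)$ in which the \emph{sides} $X$ and $Y$ are nonempty and no edge joins them. Its \emph{separator} is $T$ and its \emph{order} is $|T|$. A pair of vertices \emph{crosses} it if one is in $X$ and the other in $Y$. If $\delta(G)\geq k$, then both sides of a separation of order less than $k$ have at least two vertices.

Besides the theorems of Menger and Hall, we use two results of Mader.

\begin{theorem}[\cite{Mader72}]\label{thm:cycle}
Let $C$ be a cycle in an $\ell$-connected graph $G$, where $\ell\geq1$. If every vertex of $C$ has degree more than $\ell$, then $G-e$ is $\ell$-connected for some edge $e$ of $C$.
\end{theorem}

\begin{theorem}[\cite{Mader73}]\label{thm:pendant}
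Every graph with an edge has adjacent vertices $a$ and $a'$ that are joined by $\min\{\deg(a),\deg(a')\}$ internally disjoint paths.
\end{theorem}

Whenever a pair $(p,q)$ of vertices is under discussion, we write
\[P=N(p)-N[q]\qquad\text{and}\qquad Q=N(q)-N[p].\]
For $x\in P$ and $y\in Q$, to \emph{swap} $x$ and $y$ is to exchange $px,qy$ with $py,qx$. Note that $|Q|-|P|=\deg(q)-\deg(p)$.

Both proofs use the following reduction. Fix a vertex $v$ of minimum degree, a set $K\subseteq V-v$, and a vertex $u\in K$, and put $r=\deg(v)-|K|$. A realization $G$ is \emph{reducible} if $K\subseteq N(v)$ and no vertex of $L=N(v)-K$ is adjacent to $u$. Its \emph{reduction} is
\[H=G-v+\{ux:x\in L\}.\]
The degree sequence $\pi'$ of $H$ does not depend on $G$: the vertices of $K-u$ lose one, $u$ gains $r-1$, and the other degrees are unchanged. Conversely, every realization $H$ of $\pi'$ and every $r$-set $L\subseteq N_H(u)-K$ come from exactly one reducible $G$, which we call a \emph{lift} of $H$. If an exchange in $H$ deletes no edge $ux$ with $x\in L$, then the same exchange can be made in $G$, and it produces a lift of the new graph.

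\begin{lemma}\label{lem:lift}
The lifts of a realization $H$ of $\pi'$ form an exchange-connected set, and every exchange in $H$ can be made in one of them. Hence the lifts of the members of an exchange-connected set form an exchange-connected set.
\end{lemma}
\begin{proof}
There is nothing to prove if $r=0$, so let $r\geq 1$. Replacing one vertex of $L$ by another vertex of $N_H(u)-K$ is a swap for the pair $(u,v)$, which gives the first assertion. Also, $|N_H(u)-K|\geq \deg_G(u)+r-|K|\geq 2r\geq r+1$. An exchange deletes at most one edge at $u$, so $L$ can be chosen to avoid that edge.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:edge}}
We begin with edge-connectivity, where the argument is shorter. Fix $k\geq 2$. For a graph $J$ and a set $M\subseteq V(J)$, let $\rho(X)=e_J(X)+1$ if $M$ meets both $X$ and its complement, and let $\rho(X)=e_J(X)$ otherwise. Thus $M$ acts as one extra edge of arbitrary size. A nonempty proper subset $X$ of $V(J)$ is \emph{weak} if $\rho(X)<k$.

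For a graph $G$ with a vertex $u$, let $\rho_G$ be this function for $J=G-u$ and $M=N_G(u)$. We say $G$ is \emph{$u$-good} if $\delta(G)\geq k$ and $\rho_G$ has no weak set. We have $e_G(X)\geq\rho_G(X-u)$ for all $X$. So if $G$ is $u$-good, then $G$ is $k$-edge-connected and $G-u$ is $(k-1)$-edge-connected.

\begin{lemma}\label{lem:reverse}
Let $G$ be $k$-edge-connected, let $\deg(p)\leq\deg(q)$, and let $x\in P$. Then $x$ can be swapped with some $y\in Q$ so that the graph stays $k$-edge-connected. The same holds for $u$-good graphs when $u\notin\{p,q\}$.
\end{lemma}
\begin{proof}
By Menger's theorem there are $k$ edge-disjoint $p$--$q$ paths. In the $u$-good case, giving $u$ capacity one, we may require that at most one of them passes through $u$. Choose such a family with as many paths of length two as possible.

Let $c$ be a common neighbor of $p$ and $q$. If a longer path used $pc$ or $cq$, then we could replace it by $pcq$, joining the two leftover pieces at $c$ if a second path used the other edge. So every path of length more than two leaves $p$ through a vertex of $P$ and enters $q$ through a vertex of $Q$.

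If one of the paths is $px\cdots yq$, swap $x$ and $y$ and replace this path by $py\cdots xq$. Otherwise, since $|P|\leq|Q|$, some edge $qy$ with $y\in Q$ is unused, and we swap $x$ with this $y$. In both cases we still have $k$ paths as above, so the sets that separate $p$ from $q$ have the required value. A swap changes neither $e_G$ nor $\rho_G$ on any other set.
\end{proof}

\begin{lemma}\label{lem:repair}
Suppose that $(J,M)$ has a weak set, that no single vertex is weak, and that $M=\emptyset$ if $k=2$. Then some edge-exchange in $J$ raises $\rho$ on a weak set, and lowers $\rho$ only on sets where the new value is at least $k$.
\end{lemma}
\begin{proof}
Exchanging $aa',bb'$ with $ab,a'b'$ lowers $\rho(X)$ only if $X$ separates $\{a,b\}$ from $\{a',b'\}$, and then by exactly two. All degrees in $J$ are at least $k-1$, and those outside $M$ are at least $k$.

Suppose first that $J$ is disconnected, so its components are weak. In two of them choose edges $aa'$ and $bb'$ as in Theorem~\ref{thm:pendant}, with $\deg(a)\leq\deg(a')$ and $\deg(b)\leq\deg(b')$. Exchange them with $ab',a'b$. This raises $\rho$ on both components. A set $X$ whose value drops separates $a$ from $a'$, $b$ from $b'$, and $a$ from $b$. Its new value is therefore at least $\deg(a)+\deg(b)-2$, and one more if $a,b\in M$. This is at least $2k-2\geq k$ when $M=\emptyset$, and at least $2k-3\geq k$ otherwise.

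Now let $J$ be connected. Complements of weak sets are weak, so there are disjoint inclusion-minimal weak sets $A$ and $B$. We may assume that $M$ is empty or not contained in $A$. Put $k'=k-1$ if $A$ meets $M$, and $k'=k$ otherwise. Then $e_J(A)<k'$, while every vertex of $A$ has degree at least $k'$. It follows that $|A|>k'$, as otherwise $e_J(A)\geq|A|(k'+1-|A|)\geq k'$. Fewer than $k'$ vertices of $A$ have a neighbor outside $A$. So some $a\in A$ has none, and $a$ has a neighbor $a'$ that also has none. The set $B$ spans an edge $bb'$, as otherwise $e_J(B)\geq2(k-1)\geq k$. Thus both exchanges of $aa'$ and $bb'$ are possible, and both raise $\rho(A)$.

Suppose that both fail, and let $\rho_0$ be the function of $(J-aa'-bb',M)$. There are sets $X_1$ and $X_2$ with $\rho_0(X_i)\leq k-1$ that meet $\{a,a',b,b'\}$ in $\{a,b\}$ and $\{a,b'\}$, respectively. Consider the four \emph{cells}
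\[A\cap X_1\cap X_2,\qquad A-(X_1\cup X_2),\qquad (B\cap X_1)-X_2,\qquad (B\cap X_2)-X_1.\]
Each is a proper subset of $A$ or $B$ and contains exactly one of $a,a',b,b'$. By the minimality of $A$ and $B$,
\begin{equation}\label{eq:cells}
\sum_{\text{cells }W}\rho_0(W)\geq4(k-1)\geq\rho_0(A)+\rho_0(B)+\rho_0(X_1)+\rho_0(X_2).
\end{equation}
No edge, including $M$, contributes more to the left of \eqref{eq:cells} than to the right. Indeed, an edge that meets a cell without being contained in it is cut by one of $A,B,X_1,X_2$. An edge that meets two cells is cut by at least two of these sets, and one that meets three or more cells is cut by all four.

Take a shortest $A$--$B$ path in $J$. Its edges contribute to the left only the number of its ends that lie in cells. They contribute two to $\rho_0(A)+\rho_0(B)$. If both ends lie in cells, then they contribute at least one more, because each cell in $A$ is separated from each cell in $B$ by $X_1$ or $X_2$. Hence the left side of \eqref{eq:cells} is smaller than the right, a contradiction.
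\end{proof}

The exchange in Lemma~\ref{lem:repair} decreases $\sum_X\max\{0,k-\rho(X)\}$, so repeated use removes all weak sets.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
The case $k=1$ is in Theorem~\ref{thm:taylor}. We prove the theorem by induction on $n$, together with the following statement.
\begin{itemize}
\item[$(*)$] If $k\geq3$ and at most $k-2$ vertices other than $u$ have degree more than $k$, then the $u$-good realizations form an exchange-connected set.
\end{itemize}

We first prove $(*)$. Suppose $u$ has at most $k$ non-neighbors. Every nonempty set $X$ of them has $e_{G-u}(X)\geq|X|(k+1-|X|)\geq k$. So $G$ is $u$-good if and only if $G-u$ is $(k-1)$-edge-connected. By Lemma~\ref{lem:reverse} with $x=u$, we can make $N(u)$ a fixed set of vertices of largest degree in $V-u$. The theorem for $G-u$ finishes this case.

Suppose $u$ has more than $k$ non-neighbors. Let $K$ consist of $u$ and the vertices of degree more than $k$, so $|K|\leq k-1$, and fix $v\notin K$. We apply Lemma~\ref{lem:reverse} in three stages.
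\begin{enumerate}[label=(\roman*)]
\item If $uv$ is not an edge, take $x=u$, $q=v$, and $p\in N(u)-K$. This creates $uv$.
\item While some $q\in K-u$ is not adjacent to $v$, take $x=v$ and $p\in N(v)-K$. In the end $K\subseteq N(v)$.
\item While $u$ and $v$ have a common neighbor $p\notin K$, take $x=v$ and a vertex $q$ adjacent to neither. Such a $q$ exists because $v$ is adjacent to at most $k-1$ non-neighbors of $u$. The partner $y$ is not $u$, so the number of common neighbors drops.
\end{enumerate}
Now $G$ is reducible with $r\geq1$. Its reduction $H$ has minimum degree at least $k$ and satisfies the hypothesis of $(*)$.

For any lift $G$ of any $H$, and any $X\subseteq V-u$, we have
\begin{equation}\label{eq:rho}\rho_G(X)\geq\rho_H(X-v).\end{equation}
To see this, note that $H-u=G-u-v$. If $N_H(u)$ meets both sides but $N_G(u)$ does not, then an edge from $v$ to $L$ joins the two sides. Since also $\rho_G(\{v\})=k$, every lift of a $u$-good graph is $u$-good. Apply Lemma~\ref{lem:repair} to $(H-u,N_H(u))$ until $H$ is $u$-good, making the same exchanges in $G$. By \eqref{eq:rho}, $G$ stays $u$-good throughout. Induction and Lemma~\ref{lem:lift} now give $(*)$.

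We turn to the theorem. Let $k\geq2$ and $d_1\geq\cdots\geq d_n\geq k$. Suppose $d_k>k$, and let $v=v_n$. By Lemma~\ref{lem:reverse} with $x=v$, we can make $N(v)=\{v_1,\ldots,v_{d_n}\}$. Then $\delta(G-v)\geq k$. Apply Lemma~\ref{lem:repair} to $(G-v,\emptyset)$ until $G-v$ is $k$-edge-connected. A cut that loses edges keeps at least $k$ edges of $G-v$, so $G$ stays $k$-edge-connected. Since $G$ is $k$-edge-connected whenever $G-v$ is, induction finishes this case.

Suppose $d_k=k$. If $k=2$, then all degrees are even, so connected realizations are $2$-edge-connected and Theorem~\ref{thm:taylor} applies. If $k\geq3$, let $u=v_1$ and apply Lemma~\ref{lem:repair} to $(G-u,N(u))$ until $G$ is $u$-good. Since $e_G(X)\geq\rho_G(X-u)$, the graph stays $k$-edge-connected. Now use $(*)$.
\end{proof}

\subsection{Fragments and Ends}
From now on $k\geq2$. Let $J$ be $\ell$-connected, where $\ell\geq0$. For $X\subseteq V(J)$ put $X^*=V(J)-X-N(X)$. A nonempty set $X$ with $X^*\neq\emptyset$ and $|N(X)|\leq\ell$ is a \emph{fragment}, and then $|N(X)|=\ell$. An inclusion-minimal fragment is an \emph{end}. Ends induce connected subgraphs. The first lemma is standard.

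\begin{lemma}\label{lem:frag}
Let $X$ and $Y$ be intersecting fragments. If $X^*\cap Y^*\neq\emptyset$, or if at least $\ell$ vertices lie outside $X\cup Y$, then $X\cap Y$ is a fragment.
\end{lemma}
\begin{proof}
Either hypothesis gives $|N(X\cup Y)|\geq\ell$, and $|N(X\cap Y)|+|N(X\cup Y)|\leq|N(X)|+|N(Y)|=2\ell$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\delta(G)\geq k$, let $pq$ be an edge, and let $J=G-p-q$ be $(k-2)$-connected. Then $G$ has a separation of order less than $k$ with exactly one of $p,q$ in the separator if and only if some end of $J$, for $\ell=k-2$, misses $N_G(p)$ or $N_G(q)$.
\end{lemma}
\begin{proof}
Let $(X,T,Y)$ be such a separation, with $q\in T$ and $p\in X$, say. Since $|X|\geq2$, the set $Y$ is a fragment of $J$, and it misses $N_G(p)$. Conversely, if an end $E$ misses $N_G(p)$, then $N_J(E)+q$ separates $E$ from $p$.
\end{proof}

The next lemma replaces Lemma~\ref{lem:reverse}. It is analogous to symmetric basis exchange in a matroid.

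\begin{lemma}\label{lem:swap}
Let $G$ be $k$-connected, let $pq$ be an edge with $\deg(p)\leq\deg(q)$, and let $x\in P$. Call $y\in Q$ \emph{safe} if swapping $x$ and $y$ leaves the graph $k$-connected. Then either at least $|Q|-|P|+1$ vertices are safe, or there is a safe $y$ with $N[x]\cup N[y]\neq V(G)$. In particular, a safe vertex exists.
\end{lemma}
\begin{proof}
Let $J=G-p-q$. A swap does not affect separations that have both or neither of $p,q$ in the separator. So by Lemma~\ref{lem:criterion}, we only need every end of $J$ to keep a neighbor of $p$ and a neighbor of $q$. We may ignore the ends that contain a common neighbor. Each remaining end meets both $P$ and $Q$.

Suppose two distinct such ends $E$ and $E'$ intersect. By Lemma~\ref{lem:frag}, at most $k-3$ vertices of $J$ lie outside $E\cup E'$. These include all common neighbors, of which there are at least $k-1-|P|$. Hence
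\begin{equation}\label{eq:union}|(E\cup E')\cap(P\cup Q)|\geq|Q|+2.\end{equation}

A vertex $y$ is unsafe only if there is an end $B$ with $B\cap P=\{x\}$ and $y\notin B$, or an end $A_y$ with $A_y\cap Q=\{y\}$ and $x\notin A_y$. By \eqref{eq:union}, at most one end $B$ has $B\cap P=\{x\}$, and the ends $A_y$ are pairwise disjoint. Each $A_y$ meets $P-x$. So if there is no $B$, then at most $|P|-1$ vertices are unsafe.

Suppose $B$ exists, and let $j=|B\cap Q|\geq1$. If $y\in B\cap Q$ is unsafe, then $A_y$ exists and meets $B$, so \eqref{eq:union} gives $|A_y\cap P|\geq|Q|+1-j$. If this held for all $j$ vertices, then $|P|-1\geq j(|Q|+1-j)\geq|Q|$, which is false. So some $y\in B\cap Q$ is safe, and $B^*$ is disjoint from $N[x]\cup N[y]$.
\end{proof}

\begin{lemma}\label{lem:pull}
Let $qz_1\cdots z_t$ be an induced path with $t\geq 2$ in a $k$-connected graph, and let $\deg(z_i)\leq\deg(q)$ for $i<t$. By exchanges that keep the graph $k$-connected, we can replace $z_{t-1}$ by $q$ in the neighborhood of $z_t$, without changing the neighborhood of any vertex that is off the path and not adjacent to $q$.
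\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:swap} with $p=z_1$ and $x=z_2$. The partner $y$ is a neighbor of $q$ off the path. Afterwards $qz_2\cdots z_t$ is an induced path, and we repeat.
\end{proof}

The uncrossing in the next proof is of the kind Mader used for Theorem~\ref{thm:cycle}.

\begin{lemma}\label{lem:transfer}
If $H$ is $k$-connected and $\deg(q)>\deg(p)$, then $H-qy+py$ is $k$-connected for some $y\in Q$.
\end{lemma}
\begin{proof}
Suppose not. For each $y\in Q$, the graph $H-qy+py$ has a separation $(X_y,T_y,Y_y)$ of order less than $k$ with $y\in X_y$, $q\in Y_y$, and $p\notin Y_y$. The only edge of $H$ crossing it is $qy$. In $H$, the vertex $p$ has a neighbor in $X_y$. If $p\in X_y$, this holds because $\deg(p)\geq k$. If $p\in T_y$, it holds because otherwise $T_y-p+q$ would separate $X_y$ from $p$. This neighbor is not $y$, so it lies in $P$.

Since $|P|<|Q|$, there are distinct $y,z\in Q$ such that $W=X_y\cap X_z$ is nonempty. Note that $y,z\notin W$. Put
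\[R=(T_y-Y_z)\cup(T_z-Y_y)\qquad\text{and}\qquad R'=(T_y-X_z)\cup(T_z-X_y).\]
Then $|R|+|R'|=|T_y|+|T_z|\leq2k-2$. The set $R$ separates $W$ from $q$ in $H$, so $|R|\geq k$ and $|R'|\leq k-2$. Let $W'=(Y_y\cap Y_z)-q$. We have $N(q)\subseteq W'\cup R'\cup\{y,z\}$ and $\deg(q)\geq k+1$, so $W'\neq\emptyset$. But then $R'+q$ separates $W'$ from $W$, a contradiction.
\end{proof}

In the next two lemmas, $H$ is $\ell$-connected with $\ell\geq1$ and $\delta(H)\geq\ell+1$, so every end spans an edge. If an end $A$ induces a tree, then each of its leaves is adjacent to all of $N(A)$. When an exchange turns $H$ into $H'$, we call a separation of $H'$ \emph{new} if it has order at most $\ell$ and is not a separation of $H$.

\begin{lemma}\label{lem:ends}
Let $A$ and $B$ be ends with $B\subseteq A^*$ and $|A|\leq|B|$, and let $aa'$ and $bb'$ be edges of $H[A]$ and $H[B]$. Suppose that $N(A)\neq N(B)$, or that one of these edges lies on a cycle of $H[A]$ or $H[B]$. Then one of the two exchanges of $aa'$ and $bb'$ has the following property. Every new separation $(X,T,Y)$ is crossed by $bb'$ and satisfies
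\[A\subseteq T,\qquad |X\cap N_H(B)|\geq|A|,\qquad |Y\cap N_H(B)|\geq|A|.\]
\end{lemma}
\begin{proof}
Let $S=N(A)$, and note that $A\subseteq B^*$. We use two facts.
\begin{enumerate}[label=(\alph*)]
\item Every nonempty proper subset of $A$ has at least $\ell+1$ neighbors.
\item If $W\subseteq A^*$ meets $B$ and $|N(W)|\leq\ell$, then $B\subseteq W$.
\end{enumerate}
The first holds because $A$ is an end. The second follows from Lemma~\ref{lem:frag}, since $A\subseteq W^*\cap B^*$.

A new separation $(X,T,Y)$ is crossed by $aa'$ or $bb'$. Suppose it is crossed only by $aa'$, with $a\in X$. Then $N_H(A\cap X)\subseteq(A\cap T)\cup(S-Y)\cup\{a'\}$, so (a) gives $|A\cap T|\geq|S\cap Y|$. Likewise $|A\cap T|\geq|S\cap X|$. Next, $N_H(A^*\cap Y)\subseteq(T-A)\cup(S\cap Y)$, and this set has at most $\ell$ vertices. Since $a$ has acquired a neighbor in $B$, we have $B\not\subseteq Y$, so (b) gives $B\cap Y=\emptyset$. Likewise $B\cap X=\emptyset$, and thus $B\subseteq T$. From $|T|\leq|S|$ we get
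\[|A\cap T|+|B|\leq|S\cap X|+|S\cap Y|.\]
Therefore $|S\cap X|$ and $|S\cap Y|$ are both at least $|B|$. This gives $|A|>|A\cap T|\geq|B|$, a contradiction. If the separation is crossed only by $bb'$, then the same argument with $A$ and $B$ interchanged gives the stated conclusions.

It remains to show that, for one of the two exchanges, no new separation is crossed by both edges. Otherwise $H_0=H-aa'-bb'$ has separations $(X_1,T_1,Y_1)$ and $(X_2,T_2,Y_2)$ of order at most $\ell$ such that the four cells
\[A\cap X_1\cap X_2,\qquad A\cap Y_1\cap Y_2,\qquad A^*\cap X_1\cap Y_2,\qquad A^*\cap Y_1\cap X_2\]
contain $a,a',b,b'$, respectively. By (a) and (b), each cell has at least $\ell+1$ neighbors in $H$, and so at least $\ell$ in $H_0$.

A neighbor of a cell in $H_0$ lies in at least one of $S,T_1,T_2$. In each of the three separations where it is not in the separator, it is on the same side as the cell. Any two cells are on the same side of exactly one of the three separations. So a vertex that lies in exactly one, two, or three of $S,T_1,T_2$ is a neighbor of at most one, two, or four cells, respectively. Hence
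\[4\ell\leq|S|+|T_1|+|T_2|+|S\cap T_1\cap T_2|,\]
which forces $T_1=S=N(A)$. By symmetry $T_1=N(B)$. Then $T_1$ misses $A$ and $B$, so $aa'$ and $bb'$ are bridges of $H[A]$ and $H[B]$. This contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{lem:trees}
Let $|S|=\ell$, and suppose that $H-S$ is a disconnected forest whose components are ends. Let $s,s'\in S$ be distinct and nonadjacent, and let $a$ and $b$ be leaves of different components. Then exchanging $sa,s'b$ with $ss',ab$ creates no new separation.
\end{lemma}
\begin{proof}
Suppose $(X,T,Y)$ is new. By symmetry we may assume $a\in X$ and $s\in Y$. In $H'$ the vertex $a$ is adjacent to $b$ and to all of $S-s$, so $b\notin Y$ and $Y\cap S=\{s\}$. Let $a_2$ and $b_2$ be other leaves of the components containing $a$ and $b$. The paths $a\cdots a_2s$ and $ab\cdots b_2s$ through these components are internally disjoint, so $T$ has at least two vertices outside $S$. Hence $X$ meets $S$. Since $a_2$ and $b_2$ are adjacent to all of $S$, they both lie in $T$.

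As $\deg(s)>\ell$, the set $Y-s$ is nonempty. Let $W$ be a component of $H[Y-s]$. The exchange does not involve $W$, so $N_H(W)\subseteq T+s$. The set $W$ lies in one component of $H-S$, so $N_H(W)$ misses $a_2$ or $b_2$. Thus $W$ is a fragment, and it must be that whole component. But then $N_H(W)=S$ meets $X$, a contradiction.
\end{proof}

\subsection{A Coloring Problem}
Let $U$ be a set of $2m$ elements, and let $\mathcal E$ be a family of subsets of $U$ with sizes between $2$ and $m$. Put $w(E)=m+1-|E|$, and assume the following.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} Distinct intersecting members have a union of size at least $m+2$.
\item\label{E2} For each $y\in U$, the \emph{load} $\sum_{E\ni y}w(E)$ is at most $m-1$.
\end{enumerate}
A \emph{coloring} makes $m$ elements blue and $m$ red. It is \emph{proper} if every member receives both colors. To \emph{swap} is to interchange the colors of a blue and a red element. A \emph{pairing} is a partition of $U$ into pairs, and it \emph{hits} the members that contain one of its pairs.

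We call $\mathcal E$ \emph{exceptional} if $m=3$ and $\mathcal E$ consists of four triples. In that case \ref{E1} and \ref{E2} let us identify $U$ with the edge set of $K_4$ and $\mathcal E$ with its four stars. The blue sets of the proper colorings are then the twelve Hamilton paths.

\begin{lemma}\label{lem:pairing}
If $\mathcal E$ is not exceptional, then some pairing hits every member.
\end{lemma}
\begin{proof}
A member with $|E|<m$ has $|E|w(E)\geq2(m-1)$. By \ref{E2}, any $t$ such members cover at least $2t$ elements. Hall's theorem therefore gives a pairing that hits all of them. Among such pairings, choose $e_1,\ldots,e_m$ hitting as many members as possible. Suppose a member $Y$ is not hit. Then $|Y|=m$, and we can write $e_i=\{y_i,y_i'\}$ with $Y=\{y_1,\ldots,y_m\}$.

Say that a member \emph{belongs to} $i$ if $e_i$ is the only pair it contains. Such a member $E$ is disjoint from exactly $w(E)$ pairs. Write $i\to j$ if some member belonging to $i$ is disjoint from $e_j$. For $i\neq j$, replacing $e_i,e_j$ by $\{y_i,y_j\},\{y_i',y_j'\}$ hits $Y$, so it must lose another member. This means that $i\to j$ or $j\to i$.

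Let $o_i$ be the number of $j$ with $i\to j$. The members belonging to $i$ have total weight at least $o_i$. Since $Y$ adds one to the load at $y_i$, we have $o_i\leq m-2$. Let $D$ be the digraph with an arc $ij$ whenever $i\neq j$ and $i\not\to j$. For such an arc, every member belonging to $i$ meets $e_j$. Adding the loads at $y_j$ and $y_j'$, and subtracting the contribution of $Y$, we get
\begin{equation}\label{eq:load}2o_j+\sum_{ij\in D}o_i\leq2m-3\qquad\text{for every }j.\end{equation}

The digraph $D$ has no $2$-cycle, and the out-degree of $i$ is $m-1-o_i\geq1$. Let $I$ be a strong component of $D$ that no arc leaves. Then $|I|\geq3$. Each $i\in I$ has an in-neighbor in $I$, so $o_i\geq1$. If $m=3$, it follows that a triple belongs to each of the three indices. With $Y$, these triples use up all the load, so $\mathcal E$ is exceptional. Hence $m\geq4$.

Summing \eqref{eq:load} over $j\in I$ gives
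\[\sum_{i\in I}g(o_i)\leq0,\qquad\text{where }g(o)=o(m+1-o)-(2m-3).\]
Here $g(1)=-(m-3)$, $g(2)=1$, and $g(o)\geq m-3$ for $3\leq o\leq m-2$. So some $i\in I$ has $o_i=1$. This $i$ has $m-2$ out-neighbors and one more in-neighbor in $I$, so $D$ is strongly connected. At most two indices have $o_i=1$. Indeed, three such indices would have all their arrows $\to$ among themselves, and then no arc of $D$ would enter this triple.

Suppose $m\geq5$. The values $o_i$ of any five indices add up to at least ten. It follows that at least as many indices have $o_i\geq3$ as have $o_i=1$. For $m=5$ this holds because all $o_i\leq3$. For $m\geq6$ it holds because at most four indices have $o_i\leq2$. Since there are at least five indices, $\sum g(o_i)>0$, a contradiction.

If $m=4$, then the values must be $1,1,2,2$. Their sum is six, so $\to$ is a tournament. Let $o_i=o_j=2$ with $j\to i$. Then $ij\in D$, and \eqref{eq:load} gives $6\leq5$.
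\end{proof}

\begin{lemma}\label{lem:colorings}
Any two proper colorings are joined by a sequence of swaps through proper colorings.
\end{lemma}
\begin{proof}
In the exceptional case, reversing an initial segment of a Hamilton path of $K_4$ changes at most one edge, and such reversals connect all Hamilton paths. Otherwise take a pairing that hits every member. The colorings that split every pair are proper and are joined by swaps within pairs. So consider a proper coloring with $t\geq1$ blue pairs, and hence $t$ red pairs. Let $P_0$ and $Q_0$ be the unions of the blue and the red pairs. It suffices to find a swap between $P_0$ and $Q_0$ that keeps the coloring proper. Suppose there is none.

Write $B_x$ for a member whose only blue element is $x\in P_0$, and $A_y$ for a member whose only red element is $y\in Q_0$. By \ref{E1}, each is unique if it exists. The pair contained in $B_x$ must be red, and the pair contained in $A_y$ must be blue. For all $x\in P_0$ and $y\in Q_0$, either $B_x$ exists and misses $y$, or $A_y$ exists and misses $x$.

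For fixed $x$, the sets $A_y$ that miss $x$ are pairwise disjoint by \ref{E1}, so there are at most $t$ of them. As $|Q_0|=2t$, the set $B_x$ exists. It contains a red pair $\{y,y'\}$, and $A_y$ and $A_{y'}$ miss $x$ and are disjoint. So one of them, say $A_y$, has at most $(m-1)/2$ blue elements. By the symmetric argument, $A_y$ contains an element $x'$ such that $B_{x'}$ misses $y$ and has at most $(m-1)/2$ red elements. Then $A_y$ and $B_{x'}$ are distinct, they intersect, and their union has at most $m$ elements. This contradicts \ref{E1}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vertex}}
We use induction on $n$, for all $k$ at once. By Theorem~\ref{thm:taylor} we may assume $k\geq2$. We may also assume $d_1\geq\cdots\geq d_n\geq k$ and $n\geq k+2$, since for $n=k+1$ the only realization is complete. Two $k$-connected realizations are \emph{equivalent} if they are joined by exchanges through $k$-connected realizations. Let $v=v_n$, and let $h$ be the number of vertices of degree more than $k$.

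\begin{claim}\label{cl:first}
Every $k$-connected realization is equivalent to one in which $v$ is adjacent to $v_1,\ldots,v_k$.
\end{claim}
\begin{proof}
Suppose $v$ is adjacent to $v_1,\ldots,v_{i-1}$ but not to $v_i$, where $i\leq k$. The graph $G-\{v_1,\ldots,v_{i-1}\}$ is connected. Apply Lemma~\ref{lem:pull} to a shortest path from $v_i$ to $v$ in it, and repeat.
\end{proof}

If $h\geq k$, then for a graph as in Claim~\ref{cl:first} we take $K=N(v)$ and $u=v_1$. The graph is then reducible with $r=0$, and all vertices of $K$ have degree more than $k$.

If $h<k$, we put
\[j=\min\{h+1,k-1\},\qquad K=\{v_1,\ldots,v_j\},\qquad u=v_j,\qquad W=V-K-v,\]
so that $r=k-j\geq1$. The vertices of $K-u$ have degree more than $k$, and those of $W+v$ have degree $k$. If $G$ is $k$-connected and $K\subseteq N(v)$, then $G[W]$ is connected. This is clear when $j\leq k-2$. When $j=k-1$, it holds because $v$ is a leaf of the connected graph $G-K$.

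For $h<k$, call a realization \emph{dense} if $K\subseteq N(v)\cap N[u]$, every vertex of $W$ is adjacent to $u$ or $v$, and some vertex of $W$ is adjacent to both. A dense realization has $|W|<\deg(u)-j+r$, while a reducible one has $|W|\geq\deg(u)-j+r$. So $\pi$ cannot have realizations of both kinds.

\begin{claim}\label{cl:normal}
If $h<k$, then every $k$-connected realization is equivalent to one that is reducible or dense.
\end{claim}
\begin{proof}
By Claim~\ref{cl:first}, we may choose an equivalent $G$ with $K\subseteq N(v)$ such that
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $|N(u)\cap K|$ is maximum, and
\item\label{C2} subject to \ref{C1}, $|N(u)\cap N(v)\cap W|$ is minimum.
\end{enumerate}
Suppose $G$ is not reducible, so some $p\in W$ is adjacent to both $u$ and $v$.

Suppose some $q\in W$ is adjacent to neither. Applying Lemma~\ref{lem:pull} to a shortest path from $q$ to $p$ in $G[W]$ if necessary, we make $pq$ an edge without changing $N(u)$ or $N(v)$. Now apply Lemma~\ref{lem:swap} with $x=v$. The partner is not $u$, so $N(u)$ is unchanged, while $q$ replaces $p$ in $N(v)$. This contradicts \ref{C2}. Hence $N[u]\cup N[v]=V$.

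Suppose some $q\in K-u$ is not adjacent to $u$. Then $q$ has at least $(k+1)-(j-2)-1=r+2$ neighbors in $W$. One of them, $z$, is not adjacent to $v$ and is therefore adjacent to $u$. Apply Lemma~\ref{lem:swap} to the pair $(z,q)$ with $x=u$. Since $\deg(q)>\deg(z)$ and $N[u]\cup N[v]=V$, both alternatives of the lemma give a safe vertex other than $v$. The swap leaves $N(v)$ unchanged and replaces $z$ by $q$ in $N(u)$, contradicting \ref{C1}. So $G$ is dense.
\end{proof}

\begin{claim}\label{cl:dense}
Any two dense $k$-connected realizations are equivalent.
\end{claim}
\begin{proof}
If $h=k-1$, then $r=1$, so $u$ has degree $n-1$. A realization $G$ is then $k$-connected if and only if $G-u$ is $(k-1)$-connected, and we are done by induction.

Let $h\leq k-2$, so $\deg(u)=\deg(v)=k$. Let $U\subsetneq W$ be the set of vertices, other than $u$ and $v$, that are adjacent to exactly one of $u$ and $v$. Color the neighbors of $u$ in $U$ blue and the rest of $U$ red. Each color occurs $m=n-1-k\geq1$ times. There are $k-1-m\geq1$ common neighbors, so $k\geq3$.

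We first fix $U$. Then the degree sequence of $J=G-u-v$ is fixed, and $G$ is determined by $J$ and the coloring. For a $(k-2)$-connected $J$ with this degree sequence, let $\mathcal E(J)$ be the family of ends of $J$ contained in $U$. Since $N[u]\cup N[v]=V$, every separator of $G$ contains $u$ or $v$. So by Lemma~\ref{lem:criterion}, $G$ is $k$-connected if and only if $J$ is $(k-2)$-connected and the coloring is proper for $\mathcal E(J)$.

The graph $J$ has $k-1+m$ vertices, so $|E^*|=m+1-|E|=w(E)$ for $E\in\mathcal E(J)$. Each vertex of $U$ has degree $k-1$ in $J$, and hence has $m-1$ non-neighbors. In particular $2\leq|E|\leq m$. Lemma~\ref{lem:frag} gives \ref{E1}. It also shows that the sets $E^*$ of the ends containing a vertex $y$ are disjoint sets of non-neighbors of $y$, which gives \ref{E2}. By Lemma~\ref{lem:colorings}, all the $k$-connected graphs $G$ with the same $J$ are equivalent.

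By induction, the $(k-2)$-connected choices of $J$ form an exchange-connected set. So it suffices to show that if two of them, $J$ and $J'$, differ by one exchange, then some coloring is proper for both. If neither family is exceptional, take the two pairings given by Lemma~\ref{lem:pairing}. Their union is a bipartite graph, so some coloring splits every pair of both.

Suppose instead that $\mathcal E(J)$ is exceptional. For each of its four triples $E$, the set $E^*$ is a single vertex whose non-neighbors are exactly the vertices of $E$. These four vertices are distinct and lie outside $U$. Each of the two added edges joins $E$ to $E^*$ for at most one $E$, so at least two of the triples are still fragments of $J'$. Exactly eight colorings are improper for $J$, two for each triple, and at least four of them are also improper for $J'$. By Lemma~\ref{lem:pairing} and the description of the exceptional family, $J'$ has at least eight proper colorings. So one of these is proper for $J$.

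It remains to change $U$. Let $p\in W-U$ and $q\in U$. As $G[W]$ is connected, it has an edge between $U$ and $W-U$. Permuting labels within $U$ and within $W-U$, we get a dense $k$-connected realization with the same $U$ in which $pq$ is an edge. It is equivalent to $G$ by what we have just proved. Apply Lemma~\ref{lem:swap}, taking for $x$ the one of $u,v$ that is not adjacent to $q$. The partner is not in $\{u,v\}$, so the result is dense, with $U-q+p$ in place of $U$. Such steps reach every $2m$-subset of $W$.
\end{proof}

We may now assume that our realizations are reducible. Every reduction $H$ has $\delta(H)\geq k$. If $G$ is $k$-connected, then $H\supseteq G-v$ is $(k-1)$-connected. Put $H^+=H+\{ux:x\in K-u\}$ if $r>0$, and $H^+=H$ if $r=0$.

Let $\sigma$ be a separation of order less than $k$ in a lift of $H$. Its \emph{projection} $\hat\sigma$ is obtained by deleting $v$ and, if $r>0$ and $v$ was in the separator, moving $u$ into the separator. Both sides of $\sigma$ have at least two vertices, and $u$ is adjacent to $v$. It follows that $\hat\sigma$ is a separation of $H^+$, and hence of $H$, of order less than $k$. In particular, all lifts of a $k$-connected graph are $k$-connected.

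\begin{claim}\label{cl:repair}
Every $k$-connected reducible realization is equivalent to a reducible realization, with the same $K$, whose reduction is $k$-connected.
\end{claim}
\begin{proof}
Let $f_i$ be the number of separations of the reduction $H$ that have order less than $k$ and a smaller side of size $i$. Choose an equivalent reducible $G$, with the same $K$, for which $(f_1,f_2,\ldots)$ is lexicographically least. Suppose $H$ is not $k$-connected. We take fragments and ends in $H$ with $\ell=k-1$, and we choose a separator $S$ of size $k-1$ and a $k$-connected graph $\Gamma$ as follows.

\emph{Case I: $r=0$, or some separator of size $k-1$ contains $u$.} Choose $S$, with $u\in S$ if $r>0$, and let $\Gamma=G$.

\emph{Case II: $r>0$ and no separator of size $k-1$ contains $u$.} Choose any $S$ and let $\Gamma=H^+$. A separation of $H^+$ of order less than $k$ would have $u$ on one side, and adding $v$ to that side would give a separation of $G$. So $\Gamma$ is $k$-connected, and by projection so is every lift of $H$. By Lemma~\ref{lem:lift}, we may replace $G$ by any other lift of $H$.

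Below we choose an exchange turning $H$ into $H'$. In Case~I with $r>0$, it will not involve $u$. So in every case we may assume that it can be made in $G$, giving a lift $G'$ of $H'$. We will use the following observation.
\begin{itemize}
\item[$(\dagger)$] If $\sigma$ is a separation of $G'$ of order less than $k$, then $\hat\sigma$ is a new separation of $H'$.
\end{itemize}
Indeed, one of the deleted edges crosses $\sigma$. If it also crosses $\hat\sigma$, then we are done. Otherwise it is incident with $u$, and $u$ was moved into the separator. Then we are in Case~II, where no separation of $H$ of order less than $k$ has $u$ in its separator.

Suppose first that there are ends $A$ and $B$ in different components of $H-S$ such that $N(A)\neq N(B)$ or one of $H[A]$, $H[B]$ has a cycle. Name them so that $|A|\leq|B|$. Choose an edge $aa'$ of $H[A]$, on a cycle of $H[A]$ if possible. If $H[B]$ is a tree, choose an edge $bb'$ of it with $b$ a leaf. Otherwise $H[B]$ has a cycle. This cycle lies in the $(k-1)$-connected graph $\Gamma-a$, where its vertices have degree at least $k$. By Theorem~\ref{thm:cycle}, we can choose $bb'$ on it so that $\Gamma-a-bb'$ is $(k-1)$-connected. Make the exchange given by Lemma~\ref{lem:ends}.

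Suppose $G'$ has a separation $\sigma$ of order less than $k$. By $(\dagger)$ and Lemma~\ref{lem:ends}, the separator of $\hat\sigma$ contains $A$, and both sides of $\hat\sigma$ meet $N_H(B)$ while $b$ lies on one of them. If $H[B]$ is a tree, this is impossible, because $b$ is adjacent to all of $N_H(B)$. Otherwise, deleting $a$ from $\sigma$ in Case~I, or from $\hat\sigma$ in Case~II, gives a separation of $\Gamma-a-bb'$ of order less than $k-1$. This is also impossible. So $G'$ is $k$-connected.

The exchange destroys the separation $(A,N_H(A),A^*)$, whose smaller side has size $|A|$. By Lemma~\ref{lem:ends}, each side of a new separation contains $b$ or $b'$ and at least $|A|$ vertices of $N_H(B)$, so it is larger than $A$. This contradicts the choice of $G$.

Hence any two ends in different components of $H-S$ induce trees and have the same neighborhood, which must be $S$. It follows that $F=H-S$ is a forest whose components are ends. Let $t\geq4$ be its number of leaves. Each leaf has degree $k$ in $H$ and is adjacent to all of $S$. Put $S_0=S-u$ if $r>0$, and $S_0=S$ if $r=0$.

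If $S_0$ contains two nonadjacent vertices, make the exchange in Lemma~\ref{lem:trees}. It destroys a separation with separator $S$ and creates no new one, and $G'$ is $k$-connected by $(\dagger)$. This again contradicts the choice of $G$. So $S_0$ is a clique, and every $s\in S_0$ has
\[\deg_G(s)\geq\deg_H(s)\geq|S_0|-1+t.\]
We rule this out in three cases.

If $r>0$, then the vertices of $S_0$ have degree more than $k$, so $S\subseteq K$. Hence $S=K$ and $r=1$. Then $G-S$ consists of $F$ and a vertex of degree one, so it is disconnected, a contradiction.

If $r=0$, then the vertices of $S$ have degree at least $k+2$ in $G$. Suppose $d_n>k$. Then every leaf of $F$ is adjacent to $v$ and has degree $k+1$ in $G$, so $d_n=k+1$. Since $v$ is adjacent to $v_1,\ldots,v_k$, at least three leaves are among these $k$ vertices. So are the $k-1$ vertices of $S$, which have larger degree. This is impossible.

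Finally, suppose $r=0$ and $d_n=k$, so $N(v)=\{v_1,\ldots,v_k\}$. As $G-S$ is connected, $v$ has at least two neighbors in $F$. Let $x$ be one of them, and let $s\in S$ be a non-neighbor of $v$. Then $\deg_G(x)\geq\deg_G(s)\geq k+2$, so $x$ is not a leaf of $F$. Since $F$ is disconnected, $\deg_F(x)\leq t-2$. Let $\varepsilon=1$ if $xs$ is an edge, and $\varepsilon=0$ otherwise. Then
\[\deg_G(x)\leq1+(k-2)+\varepsilon+(t-2)<(k-2)+t+\varepsilon\leq\deg_G(s),\]
a contradiction.
\end{proof}

We can now finish. If $h\geq k$, then the set $K=N(v)$ may still depend on the graph. Let $K_0=\{v_1,\ldots,v_{d_n}\}$, and suppose that $H=G-v$ is $k$-connected and $N(v)\neq K_0$. Choose $p\in N(v)-K_0$ and $q\in K_0-N(v)$. Then $\deg_H(q)>\deg_H(p)$. With $y$ as in Lemma~\ref{lem:transfer}, exchange $vp,qy$ with $vq,py$. The graph $G-v$ stays $k$-connected, and hence so does $G$. Repeating this, we reach $N(v)=K_0$.

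Thus, unless Claim~\ref{cl:dense} applies, every $k$-connected realization of $\pi$ is equivalent to a lift of a $k$-connected realization of one fixed sequence $\pi'$ of length $n-1$. By induction, the $k$-connected realizations of $\pi'$ form an exchange-connected set. By Lemma~\ref{lem:lift}, so do their lifts, and all of these are $k$-connected. Theorem~\ref{thm:vertex} follows. \qed

\end{document}
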